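# PRESENTATIONS OF SIMPLE GROUPS OVER GROUPS WITH TORSION

Claude

*Autonomous unpublished manuscript*

We prove that a nontrivial group cannot be turned into a new nonabelian simple group by adding $n$ generators and $n$ relators if

1) the group is finite, or

2) the group is not generated by the coefficients of the relators (for instance, if it is not finitely generated).

The only groups left open are the finitely generated infinite simple ones; for $n=1$, only those of them that have torsion. We also show that Klyachko's description of the relators giving simple groups fails over every simple group with torsion.

*Key words:* relative presentations, simple groups, equations over groups, character degrees, groups acting on trees.

*AMS MSC:* 20E32, 20F05, 20F70, 20E08, 20C15.

## 1. Conventions

Given a group $G$ and words $w_1,\dots,w_n\in G*F(t_1,\dots,t_n)$, where $n\ge1$, we put
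$$
\widetilde G=\langle G,t_1,\dots,t_n\mid w_1=\dots=w_n=1\rangle .
$$
Trivial words are allowed, so the case of fewer relators than generators is included. For $n=1$ we write $t$ and $w$.

The *coefficients* are the elements of $G$ that occur in the words $w_i$. The presentation is *unimodular* if the matrix of exponent sums of the $t_j$ in the $w_i$ has determinant $\pm1$. The equality $\widetilde G=G$ means that the natural homomorphism $G\to\widetilde G$ is an isomorphism.

Simple groups are always nonabelian, and $x^y=y^{-1}xy$.

## 2. Introduction

Which simple groups can be obtained from a given group by adding as many relators as generators? For one generator and a torsion-free group, the answer is known.

**Theorem** (Klyachko [K05]). *Let $n=1$ and let $G$ be torsion-free. Then $\widetilde G$ is simple exactly when $G$ is simple and $w$ is conjugate in $G*\langle t\rangle$ to $t^{\pm1}g$ for some $g\in G$.*

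The same paper asks whether this is true for finite $G$. It also shows that the Kervaire conjecture is equivalent to the assertion that, for $n=1$, a nonsimple $G$ always gives a nonsimple $\widetilde G$. This conjecture was recently proved in [OAI26a], and the result was then extended to systems of equations.

**Theorem** [OAI26b]. *If the matrix of exponent sums has nonzero determinant, then $G\to\widetilde G$ is injective.*

This disposes of nonsimple groups $G$, but does not tell us what can be obtained from a simple one. The later results on quotients of $\widetilde G$ in [K06] and [KLu12] assume, respectively, that $G$ is torsion-free and that the relator is a proper power.

Our first observation is that the answer to Klyachko's question, taken literally, is negative.

**Proposition 1.** *Let $a\in G$ have finite order $k\ge2$, and let $w=t^{-1}a^{-1}t^{-k}at^ka$. Then $\widetilde G=G$, although $w$ is not conjugate to any word $t^{\pm1}g$.*

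Examples of this kind are related to cyclic presentations of the trivial group (see [EHT01]); for $k=2,3$, Higman's relation $t^{t^a}=t^2$ has the same effect.

In the presence of torsion, the condition on $w$ must therefore be replaced by the equality $\widetilde G=G$. For torsion-free groups the two conditions are equivalent.

**Theorem** (Cohen and Rourke [CR01]). *If $n=1$, $G$ is torsion-free, and $G\to\widetilde G$ is onto, then $w$ is conjugate to some $t^{\pm1}g$.*

So the natural general form of Klyachko's theorem is the following.

**Conjecture.** *If $G$ is nontrivial and $\widetilde G$ is simple, then $\widetilde G=G$.*

We prove it, for every $n$, outside one class of groups.

**Main theorem.** *Let $G$ be a nontrivial group which is not an infinite simple group generated by the coefficients. Then $\widetilde G$ is simple if and only if $G$ is simple and $\widetilde G=G$.*

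In particular, the conjecture holds for arbitrary relators if $G$ is finite, is not finitely generated, or is linear (by Mal'cev's theorem, a finitely generated linear simple group is finite).

We do not prove the conjecture in full. It remains open for finitely generated infinite simple groups, and for $n=1$ it remains open only for those of them that have torsion.

The main theorem consists of two results. The first gives a positive answer to the corrected form of Klyachko's question.

**Theorem 1.** *If $G$ is finite and nontrivial and $\widetilde G$ is simple, then $\widetilde G=G$.*

The second gives much more than nonsimplicity.

**Theorem 2.** *Suppose that $G$ is perfect, the presentation is unimodular, and the coefficients lie in a proper subgroup of $G$. Then either $\widetilde G=G$, or $\widetilde G$ is acylindrically hyperbolic.*

An acylindrically hyperbolic group is SQ-universal and has uncountably many normal subgroups ([DGO17]; see also [MO15]).

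We can also say when Klyachko's theorem survives in its original form.

**Corollary.** *Let $n=1$, and consider the statement*

$(*)$ *$\widetilde G$ is simple if and only if $G$ is simple and $w$ is conjugate to some $t^{\pm1}g$.*

1) *The statement $(*)$ holds, for an arbitrary group $G$, whenever the coefficients of $w$ generate a torsion-free subgroup.*

2) *It holds for all words $w$ over a given group $G$ if and only if $G$ is nonsimple or torsion-free.*

The proofs of Theorems 1 and 2 are independent, and neither uses diagrams or car motions. Theorem 1 is reduced to a statement about character degrees, which depends on the classification of finite simple groups. Theorem 2 rests on a dichotomy for an operator on $\ell^2$, available because the numbers of generators and relators are equal.

## 3. Proof of Proposition 1 and a reduction

**Proof of Proposition 1.** The relation $w=1$ says that $t=a^{t^ka}$. Thus $t$ is conjugate to $a$ in $\widetilde G$, and so $t^k=1$. Substituting this back, we get $t=a^a=a$. Conversely, $t=a$ satisfies the relation. Hence $\widetilde G=G$. The word $w$ is cyclically reduced and has six syllables, so it is not conjugate to any $t^{\pm1}g$. ∎

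The next lemma repeats an argument from [K05, Section 3].

**Lemma 1.** *If $G$ is nontrivial and $\widetilde G$ is simple, then the presentation is unimodular, $G$ embeds in $\widetilde G$, and $G$ is simple.*

**Proof.** Killing $G$ and abelianizing, we obtain the quotient of $\mathbb Z^n$ by the rows of the matrix of exponent sums. This quotient is trivial, so the presentation is unimodular.

By [OAI26b], $G$ embeds in $\widetilde G$, and $G/N$ embeds in $\widetilde G/\langle\!\langle N\rangle\!\rangle$ for each normal subgroup $N$ of $G$. If $N\ne1$, the latter group is trivial, so $N=G$.

Finally, a unimodular system over an abelian group has a solution in that group. If $G$ were abelian, it would therefore be a quotient of $\widetilde G$, which is impossible. ∎

**Remark.** We use [OAI26b] only here and for the embedding $G\le\widetilde G$ in Theorem 2. For finite $G$, it can be replaced by [GR62]. If $n=1$ and $G$ is simple, the main theorem does not need it either: $G$ embeds in a simple group $\widetilde G$, since otherwise $\widetilde G$ would be cyclic.

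## 4. Character degrees

All groups in this section are finite. **Notation** for simple groups follows [Atlas]. We write:

- $\operatorname{cd}(G)$ for the set of degrees of the irreducible complex characters of $G$;
- $d(G)$ for the least of these degrees that exceeds 1;
- $|G|_r$ for the order of a Sylow $r$-subgroup;
- $R(G)$ for the least $m$ such that $G$ embeds in $\mathrm{PGL}_m$ over some field.

The classical groups are $L_m(q)$ $(m\ge2)$, $U_m(q)$ $(m\ge3)$, $S_m(q)$ $(m\ge4)$, and $O^\varepsilon_m(q)$ $(m\ge7)$. In each case $m$ is the dimension of the natural module.

We need five known facts.

**(F1)** [TV12a], [TV12b]. Let $K$ be an alternating or sporadic simple group, the Tits group, or a simple exceptional group of Lie type. If $G$ is simple and $\operatorname{cd}(G)\subseteq\operatorname{cd}(K)$, then $G\cong K$.

**(F2)** [TZ96, Table II], [Atlas]. For simple classical groups $K$, the following lower bounds hold.

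| $K$ | $d(K)\ge$ | exceptions, with the value of $d(K)$ |
|---|---|---|
| $L_2(q)$ | $(q-1)/2$ | |
| $L_m(q)$, $m\ge3$ | $(q^m-q)/(q-1)$ | $L_3(2)$: 3, $L_4(2)$: 7, $L_4(3)$: 26 |
| $U_m(q)$ | $(q^m-q)/(q+1)$ | |
| $S_{2k}(q)$, $q$ odd | $(q^k-1)/2$ | |
| $S_{2k}(q)$, $q$ even | $(q^k-1)(q^k-q)/(2(q+1))$ | |
| $O_m^\varepsilon(q)$ | $q^{m-3}$ | $O_7(3)$: 78, $O_8^+(2)$: 28 |

Also, $d(U_6(2))=22$. The table implies that
$$
d(K)\ge3^{m/2-1}\quad\text{for } m\ge7. \tag{1}
$$

**(F3)** [MZ01, Theorem 1.1]. Let $K$ be a simple classical group isomorphic neither to an alternating group nor to any $L_2(q)$. Let $N>1$ be a power of a prime $r$ with $N\in\operatorname{cd}(K)$. Then one of the following holds:

a) $K$ is of Lie type in characteristic $r$, and $N=|K|_r$;

b) the pair $(K,N)$ is one of

- $\bigl(L_m(q),\frac{q^m-1}{q-1}\bigr)$ or $\bigl(U_m(q),\frac{q^m+1}{q+1}\bigr)$, where $m$ is an odd prime;
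- $\bigl(S_{2k}(q),\frac{q^k+1}2\bigr)$, where $q$ is odd and $k\ge2$ is a power of 2;
- $\bigl(S_{2k}(3),\frac{3^k-1}2\bigr)$, where $k$ is an odd prime;

c) the pair $(K,N)$ is $(S_6(2),7)$, $(S_6(2),27)$, $(L_3(3),16)$, or $(U_3(3),32)$.

**(F4)** Let $G$ be a simple group of Lie type in characteristic $r$, other than the Tits group.

- The Steinberg character of $G$ has degree $|G|_r$.
- Unless $G\cong L_2(2^f)$, there are two distinct elements of $\operatorname{cd}(G)$ strictly between 1 and $|G|_r$ [TV12c, Lemma 2.1].
- A proper subgroup of $G$ containing a Sylow $r$-subgroup lies in a proper parabolic subgroup (Tits' lemma, [Se73, (1.6)]).

**(F5)** We have $R(A_k)\ge k-2$ for $k\ge9$ [KL90, Proposition 5.3.7]. The remaining data are from [Atlas], [J05], and [JLPW95].

- For $G=M_{11},M_{12},M_{22},J_1,J_2,J_3$, we have $R(G)\ge5$ and $d(G)=10,11,21,56,14,85$, respectively.
- For the other twenty sporadic groups and for the Tits group, $R(G)\ge11$ and $3^{R(G)/2-1}>d(G)$. The closest case is $Suz$, with $R=12$ and $d=143$.

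**Lemma 2.** *If $G\le K$ are finite simple groups and $\operatorname{cd}(G)\subseteq\operatorname{cd}(K)$, then $G=K$.*

**Proof.** Suppose that $G\ne K$. By (F1), $K$ is classical and is not an alternating group. The inclusion of the sets of degrees gives
$$
d(K)\le d(G). \tag{2}
$$

First let $K\cong L_2(q)$. By Dickson's list of subgroups, $G$ is $A_5$ or $L_2(q_0)$, where $q_0\ge4$ and $q\ge q_0^2$. In the second case, $d(G)\le q_0<(q-1)/2\le d(K)$, contrary to (2). In the first case, (2) gives $q\le7$, and then $K$ has no proper subgroup isomorphic to $A_5$.

So (F3) applies to $K$, and $m\ge3$. Note that $R(G)\le m$.

*Case 1: $G$ is of Lie type in characteristic $r$, other than the Tits group.* This includes $A_5$, $A_6$, and $A_8$, and we regard the groups $L_2(2^f)$ as having characteristic 2. We follow the corresponding part of the proof of [TV12c, Proposition 3.1] and apply (F3) to $N=|G|_r$.

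If a) holds, then $G$ contains a Sylow $r$-subgroup $U$ of $K$, and so lies in a proper parabolic subgroup $P$. Then $1\ne O_r(P)\le U\le G\le P$, and $G$ is not simple.

If b) holds, then $N$ is odd, and $d(K)\ge N-1$ by (F2). But (F4) gives $d(G)\le N-2$, contrary to (2).

If c) holds, the value of $|G|_r$ leaves the following possibilities:

- $K=S_6(2)$, and $G$ is $L_2(7)$, $U_3(3)$, $L_2(27)$, or $L_3(3)$;
- $K=L_3(3)$ and $G=L_2(16)$;
- $K=U_3(3)$ and $G=L_2(32)$.

The groups $L_2(7)$ and $U_3(3)$ have a character of degree $6<7=d(S_6(2))$. In the other four cases, $|G|$ does not divide $|K|$.

*Case 2: $G=A_k$, where $k=7$ or $k\ge9$.* Here $d(G)\le k-1$. If $k\ge9$, then $m\ge k-2\ge7$, and (1) gives $d(K)\ge3^{k/2-2}>k-1$. If $k=7$, then $d(K)\le6$. By (F2), $K$ is $U_3(3)$ or $U_4(2)\cong S_4(3)$, and $35$ does not divide $|K|$.

*Case 3: $G$ is sporadic or the Tits group.* By (1), (2), and (F5), $G$ is one of $M_{11}$, $M_{12}$, $M_{22}$, $J_1$, $J_2$, $J_3$. Hence $m\ge5$ and $d(K)\le85$.

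By (F2), this forces $m\le8$ and $q\in\{2,3,5\}$. Each of $\pm2,\pm3,\pm5$ has multiplicative order at least 9 modulo 19, so 19 does not divide $|K|$. This excludes $J_1$ and $J_3$.

For the other four groups, $d(K)\le21$. By (F2), $K$ is $U_5(2)$, $S_6(2)$, or $S_6(3)$. None of these has order divisible by 25 or by 77, which excludes $J_2$ and $M_{22}$. Finally, $M_{11}$ and $M_{12}$ have an irreducible character of degree 16, while these three groups do not, by (F3). ∎

## 5. Proof of the main theorem. The finite case

We prove Theorem 1. By Lemma 1, the presentation is unimodular and $G$ is a simple subgroup of $\widetilde G$.

By the theorem of Gerstenhaber and Rothaus [GR62], a unimodular system with coefficients in a compact connected Lie group has a solution in that group. Hence every homomorphism from $G$ to a unitary group $\mathrm U(d)$ extends to $\widetilde G$.

Extend a nontrivial representation of $G$. The extension is faithful, because $\widetilde G$ is simple. So $\widetilde G$ is a finitely generated linear group. By Mal'cev's theorem it is residually finite, and, being simple, it is finite.

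Every irreducible representation of $G$ extends to $\widetilde G$, and the extension is again irreducible. Thus $\operatorname{cd}(G)\subseteq\operatorname{cd}(\widetilde G)$, and Lemma 2 gives $\widetilde G=G$. ∎

## 6. The coset complex

In this section and the next, $A$ is a group and
$$
B=\langle A,t_1,\dots,t_n\mid w_1=\dots=w_n=1\rangle .
$$
We assume that $A$ embeds in $B$.

Let $V=B/A$, let $x_0\in V$ be the coset $A$, and let $B_x$ be the stabilizer of $x\in V$. Consider the graph with vertex set $V$ and with an edge from $bA$ to $bt_jA$ for each pair $(b,j)\in B\times\{1,\dots,n\}$.

This graph is the quotient of the Bass–Serre tree of $A*F(t_1,\dots,t_n)$ by the normal closure of the relators. That normal closure acts freely on the tree, because $A$ embeds in $B$. So it is the fundamental group of the graph.

The path in the tree from $A$ to $w_iA$ projects to a loop. For each pair $(b,i)$, attach a face along the $b$-translate of this loop. We obtain a simply connected 2-complex $X$. The group $B$ acts on $X$, and the action on edges and on faces is free, with $n$ orbits of each.

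Let $C_1\cong C_2\cong(\mathbb ZB)^n$ be the modules of cellular chains, and let $I$ be the kernel of the augmentation $\mathbb ZV\to\mathbb Z$. Since $X$ is simply connected, the sequence
$$
C_2\xrightarrow{\ \partial\ }C_1\longrightarrow I\longrightarrow0
$$
is exact. The map $\partial$ is right multiplication by a square matrix over $\mathbb ZB$. It extends to a bounded equivariant operator
$$
D\colon\ell^2(B)^n\to\ell^2(B)^n .
$$
Since the matrix is square, $\ker D$ and $\ker D^*$ have the same von Neumann dimension (see [Lü02, Section 1.1]). In particular, they are both zero or both nonzero.

The argument in the next lemma is standard for $\ell^2$-cocycles; compare [PT11].

**Lemma 3.** *If $D$ is not injective, then $A\cap A^b$ is finite for some $b\in B$.*

**Proof.** Take a nonzero $\omega\in\ker D^*$. This is a square-summable function on the edges of $X$ whose signed sum around every face is zero. Since $X$ is simply connected, $\omega$ is the coboundary of a function on $V$. Thus $\omega(e)$ depends only on the initial and terminal vertices of $e$.

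Choose an edge $e$, from $x$ to $y$, with $\omega(e)\ne0$. The edges $he$, where $h\in B_x\cap B_y$, are distinct, and $\omega$ takes the same nonzero value on all of them. Hence $B_x\cap B_y$ is finite. ∎

If $D$ is injective, then so is $\partial$, and we have an exact sequence
$$
0\longrightarrow C_2\xrightarrow{\ \partial\ }C_1\longrightarrow I\longrightarrow0. \tag{3}
$$
It is a free resolution of $I$ over the group ring of any subgroup of $B$.

**Lemma 4.** *Suppose that $D$ is injective. Then*

1) *for distinct $x,y\in V$, the group $B_x\cap B_y$ is trivial or infinite cyclic;*

2) *every nontrivial finite subgroup of $B$ fixes exactly one element of $V$.*

**Proof.** 1) The group $H=B_x\cap B_y$ permutes the basis $\{v-x\mid v\in V\setminus\{x\}\}$ of $I$ and fixes its element $y-x$. So the trivial module $\mathbb Z$ is a direct summand of the $H$-module $I$. By (3), $H$ has cohomological dimension at most 1. It is therefore free, by the Stallings–Swan theorem [Sw69].

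Suppose that $H$ contains a free subgroup $L$ of rank 2. The space $\ell^2(L)\otimes_{\mathbb ZL}\mathbb ZB$ consists of those functions in $\ell^2(B)$ that are supported on finitely many cosets $Lb$. Under this identification, $1\otimes\partial$ is a restriction of $D$, and so it is injective. Thus
$$
\operatorname{Tor}_1^{\mathbb ZL}(\ell^2(L),I)=0,
$$
and the direct summand $H_1(L;\ell^2(L))$ of this group is zero too.

But $H_1(L;\ell^2(L))$ is the kernel of a bounded equivariant operator $\ell^2(L)^2\to\ell^2(L)$. This kernel has von Neumann dimension at least 1, a contradiction.

2) This is a case of a theorem of Serre (see [Hu79]); we include the short proof. Let $Q\ne1$ be a finite subgroup of $B$. By (3), the Tate cohomology of $Q$ with coefficients in $I$ vanishes. Hence $\widehat H^0(Q;\mathbb ZV)\cong\widehat H^0(Q;\mathbb Z)$, that is,
$$
\bigoplus_x\mathbb Z/|Q_x|\mathbb Z\cong\mathbb Z/|Q|\mathbb Z, \tag{4}
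$$
where $x$ runs over representatives of the $Q$-orbits in $V$.

By 1), the stabilizers in $Q$ of distinct vertices intersect trivially. If $Q_x\ne1$, the stabilizers of the vertices in the orbit $Qx$ thus contain
$$
[Q:Q_x]\,(|Q_x|-1)\ge|Q|/2
$$
nonidentity elements altogether. So at most one orbit has nontrivial stabilizers. By (4), there is such an orbit, and $Q_x=Q$ for it. Uniqueness follows from 1). ∎

## 7. Central elements

The infinite cyclic intersections in Lemma 4 do occur. An example is the trefoil group $\langle a,t\mid ata=tat\rangle$ with $A=\langle a\rangle$ replaced by $\langle x,y\mid x^2=y^3\rangle$ with $A=\langle x\rangle$, where the centre lies in every conjugate of $A$. We now show that unimodularity excludes this behaviour. The proof is a relative version of the splitting arguments for groups of cohomological dimension two; compare [Kr90].

**Almost stability theorem** [DD89, Theorem III.8.5]. *Let a group act on a set $E$ with finite stabilizers. Let $\Phi\colon E\to\mathbb Z$ differ from each of its translates at only finitely many points. Then the set of all functions $E\to\mathbb Z$ that differ from $\Phi$ at only finitely many points is the vertex set of a tree on which the group acts without inversions, by its natural action on functions.*

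**Lemma 5.** *Suppose that the presentation of $B$ is unimodular, $D$ is injective, and some element $z\in A$ of infinite order is central in $B$. Then $B=A$.*

**Proof.** Put $Z=\langle z\rangle$, $\bar B=B/Z$, and $\bar C_i=C_i/(z-1)C_i$. The $\bar C_i$ are free $\mathbb Z\bar B$-modules.

The element $z$ acts trivially on $V$. So multiplication by $z-1$ is zero on $I$, while it is injective on $C_1$ and $C_2$. Applying the snake lemma to this endomorphism of (3), we obtain an exact sequence of $\bar B$-modules
$$
0\longrightarrow I\xrightarrow{\ \sigma\ }\bar C_2\xrightarrow{\ \bar\partial\ }\bar C_1 .
$$

Put $\delta(b)=\sigma(bx_0-x_0)$. Then $\delta(bb')=\delta(b)+b\delta(b')$, so the formula
$$
b\circ c=bc+\delta(b)
$$
defines an action of $\bar B$ on $\bar C_2$. Denote this $\bar B$-set by $W$. The map $x\mapsto\sigma(x-x_0)$ is injective and equivariant, and we use it to regard $V$ as a subset of $W$.

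*The stabilizer in $\bar B$ of any point $c\in W\setminus V$ is finite.* If $\bar\partial c\ne0$, the stabilizer fixes the nonzero element $\bar\partial c$ of a free module, so it is finite.

If $\bar\partial c=0$, then $c=\sigma(u-x_0)$ for a unique $u\in\mathbb ZV$ with coefficient sum 1, and $B_c$ is the stabilizer of $u$. Since $c\notin V$, the support of $u$ has at least two elements. The pointwise stabilizer of this support has finite index in $B_c$ and contains $Z$. By Lemma 4 it is cyclic, so $Z$ has finite index in $B_c$.

*The set $W$ is the vertex set of a $\bar B$-tree.* Regard $\bar C_2$ as the module of finitely supported functions on the free $\bar B$-set $E=\bar B\times\{1,\dots,n\}$. Define $\Phi(g,i)=-\delta(g)(g,i)$. Then
$$
(b\Phi)(g,i)=-\delta(b^{-1}g)(b^{-1}g,i)=-\bigl(b\,\delta(b^{-1}g)\bigr)(g,i)=\Phi(g,i)+\delta(b)(g,i).
$$
Thus $b\Phi=\Phi+\delta(b)$. The map $c\mapsto\Phi+c$ identifies $W$ equivariantly with the set of functions in the almost stability theorem, and the claim follows.

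Now suppose that $B\ne A$. Let $T$ be the smallest subtree containing $V$. Since $X$ is connected, $T$ is the union of the translates of the $n$ paths $[x_0,t_jx_0]$. So the quotient graph $T/B$ is finite. It has at least one edge, because $|V|>1$.

By unimodularity,
$$
B\text{ has no nontrivial abelian quotient in which }A\text{ is killed.} \tag{5}
$$
If $T/B$ contained a cycle, then $B$ would map onto $\mathbb Z$ with all vertex stabilizers killed, contrary to (5). So $T/B$ is a tree, and it has a leaf different from the image of $V$. Let $y$ be a vertex of $T$ above this leaf, and put $S=B_y$.

The group $S$ acts transitively on the edges of $T$ at $y$. There are at least two such edges, because $y\notin V$ and $T$ is the smallest subtree containing $V$. Hence the stabilizer $C$ of one of them is a proper subgroup of $S$, and $S$ fixes no vertex of $T$ other than $y$.

The central subgroup $Z$ has finite index in $S$. By Schur's theorem, the commutator subgroup of $S$ is finite. So $S$ has a finite normal subgroup $Q$ with $S/Q\cong\mathbb Z$. If $Q\ne1$, then $S$ fixes the unique element of $V$ fixed by $Q$ (Lemma 4), which is impossible. Thus $S$ is infinite cyclic.

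Since $y$ lies above a leaf, $B=B'*_CS$, where $B'$ contains a conjugate of $A$. Killing $B'$, we obtain the nontrivial cyclic quotient $S/C$, contrary to (5). ∎

## 8. Proof of the main theorem. The infinite case

We use the following criterion.

**Theorem** (Minasyan and Osin [MO15, Corollary 2.2]). *Let $K=G*_AB$, where $G\ne A\ne B$. If $A\cap A^g$ is finite for some $g\in K$, then $K$ is virtually cyclic or acylindrically hyperbolic.*

**Proof of Theorem 2.** Let $A\ne G$ be the subgroup generated by the coefficients, and let $B$ be obtained from $A$ by adding the same generators and relators. Both $A$ and $B$ are finitely generated. Since $G$ embeds in $\widetilde G$, the group $A$ embeds in $B$, and
$$
\widetilde G=G*_AB. \tag{6}
$$

Suppose that $\widetilde G\ne G$, so that $B\ne A$. Then $\widetilde G$ is infinite. It is also perfect, because $G$ is perfect and the presentation is unimodular. An infinite virtually cyclic group maps onto $\mathbb Z$ or onto the infinite dihedral group, so $\widetilde G$ is not virtually cyclic. It remains to find $g\in\widetilde G$ such that $A\cap A^g$ is finite.

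Assume that there is no such $g$. By Lemma 3, the operator $D$ is injective. Moreover, every finite reduced path in the Bass–Serre tree of (6) has infinite pointwise stabilizer, since this stabilizer is the intersection of the stabilizers of the first and last edges.

The tree has vertices of two types, corresponding to $G$ and to $B$. Call a reduced path of length 2 a *hook* if its middle vertex is of type $B$. The neighbours of the vertex fixed by $B$ form the $B$-set $V=B/A$. So, by Lemma 4, the pointwise stabilizer of every hook is infinite cyclic.

We claim that all these stabilizers are commensurable. Two hooks with a common end and different middle vertices form a reduced path. Its stabilizer is infinite, so the stabilizers of the two hooks are commensurable.

Now let $x$ be a vertex of type $G$. It has at least two neighbours, because $G\ne A$. Each neighbour is the middle vertex of some hook starting at $x$, because $B\ne A$. So two hooks at $x$ with the same middle vertex can both be compared with a hook having another middle vertex. Thus all hooks with an end at $x$ have commensurable stabilizers. Any two vertices of type $G$ are joined by a chain of hooks, and the claim follows.

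Take a hook whose stabilizer $\langle c\rangle$ lies in $A$. By the claim, for each $g\in\widetilde G$ there are nonzero integers $k$ and $l$ with $(c^k)^g=c^l$. The rule $g\mapsto l/k$ is a homomorphism $\widetilde G\to\mathbb Q^*$, and it is trivial because $\widetilde G$ is perfect. So every element of $\widetilde G$ commutes with a nontrivial power of $c$.

Since $B$ is finitely generated, some nontrivial power of $c$ is central in $B$. Lemma 5 now gives $B=A$, a contradiction. ∎

**Proof of the main theorem.** Only the "only if" part needs proof. Let $\widetilde G$ be simple. By Lemma 1, $G$ is simple and the presentation is unimodular. If $G$ is finite, Theorem 1 applies.

If $G$ is infinite, then by hypothesis the coefficients generate a proper subgroup. An acylindrically hyperbolic group is not simple, so Theorem 2 gives $\widetilde G=G$. ∎

**Proof of the corollary.** The "if" part of $(*)$ is always true.

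1) Let $\widetilde G$ be simple, and let the coefficients generate a torsion-free subgroup $A$. If $A=G$, we use Klyachko's theorem. Otherwise, the main theorem shows that $G$ is simple and $\widetilde G=G$. Then $B=A$ in (6), and the theorem of Cohen and Rourke, applied to $A$, shows that $w$ is conjugate to some $t^{\pm1}g$.

2) For torsion-free $G$, the statement $(*)$ is Klyachko's theorem. For nontrivial nonsimple $G$, both of its sides are false, by Lemma 1. For simple $G$ with torsion, it fails for the word in Proposition 1. ∎

**Remark.** In the open case, where $G$ is an infinite simple group generated by the coefficients, Lemmata 3 and 4 still apply with $A=G$. They show that, if $\widetilde G$ is simple and $\widetilde G\ne G$, then $G\cap G^g$ is finite or cyclic for some $g$. In particular, $G$ has infinite index in $\widetilde G$. What is missing is the splitting (6), which turns a small intersection into a normal subgroup.
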